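\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CP}{\mathcal P}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\title[Powers and the kernel of the trace map]{The $\ell$-th power map and the kernel of the trace map for reductive $p$-adic groups}
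\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He recently described the kernel of the trace map on the cocenter of a reductive $p$-adic group, with coefficients of characteristic $\ell\ne p$, in terms of finite-dimensional Hecke algebras. His proof rests on the finiteness theorem of Dat, Helm, Kurinczuk and Moss, and hence on the work of Fargues and Scholze. We give a proof that needs neither.

For $\ell>0$ we show that a function has trace zero on all irreducible representations exactly when one of its $\ell^r$-th convolution powers is a sum of commutators. This uses only that the Hecke algebras of finite level are finitely generated and satisfy a polynomial identity. He's formula follows because the $\ell$-th power map commutes with the maps that occur in it.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Brauer's criterion for finite groups}
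Let $k$ be an algebraically closed field of characteristic $\ell>0$, and let $A$ be a $k$-algebra. Raising to the $\ell$-th power induces an additive map
\[
 \phi:\bar A\longrightarrow\bar A,\qquad \bar a\longmapsto\overline{a^\ell},
\]
on the cocenter $\bar A=A/[A,A]$. We call a class \emph{$\phi$-nilpotent} if some iterate of $\phi$ kills it.

For the group algebra of a finite group, Brauer \cite{Br} showed that the classes with trace zero on all representations are exactly the $\phi$-nilpotent ones. Since $\phi(\bar g)=\overline{g^\ell}$, his count of the irreducible representations by $\ell$-regular conjugacy classes follows. In this paper we prove the same criterion for reductive $p$-adic groups and read off the kernel of the trace map from it.

\subsection{The trace map for $p$-adic groups}
Let $G$ be a connected reductive group over a nonarchimedean local field of residue characteristic $p$, and let $k$ be algebraically closed of characteristic $\ell\neq p$. The trace map $\Tr_k^G$ sends a class in the cocenter $\bar H_k(G)$ of the Hecke algebra to its traces on the irreducible smooth representations. Over $\CC$ it is injective, by Kazhdan's density theorem \cite{Ka1,Ka2}. For $\ell>0$, Ciubotaru and He \cite{CH} determined its image when $\ell$ does not divide the order of the Weyl group, and He \cite{He26} determined its kernel.

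The answer is stated in terms of the Newton decomposition \cite{HeI,HeII}. To each dominant rational coweight $v$ are attached a Levi subgroup $M_v$, a quotient $Q_{M_v}$ of $M_v$ by a central lattice, and maps
\[
 \bar H_k(G)\xleftarrow{\ \bar i_v\ }\bar H_k(M_v;v)
 \xrightarrow{\ \bar q_{M_v}\ }\bar H_k(Q_{M_v}).
\]
The space $N_k^{\rig}(M_v)\cap\bar H_k(M_v;v)$ consists of the classes whose image on the right is a sum of trace-zero classes of finite-dimensional Hecke algebras of compact subgroups. The precise definitions are in \S\ref{ss:description}.

\subsection{Main results}
Our aim is a new proof of the following theorem, for all $G$ and all $\ell\ne p$, including $\ell=0$.

\begin{theoremintro}[{He \cite[Theorem~2.1]{He26}}]\label{thm:A}
The kernel of $\Tr_k^G$ equals
\[
 \bigoplus_{v\in V_+}\bar i_v\bigl(N_k^{\rig}(M_v)\cap\bar H_k(M_v;v)\bigr).
\]
\end{theoremintro}

We deduce it from the analogue of Brauer's criterion.

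\begin{theoremintro}\label{thm:B}
If $\ell>0$, then $\ker\Tr_k^G$ is the set of $\phi$-nilpotent classes in $\bar H_k(G)$.
\end{theoremintro}

The map $\phi$ multiplies Newton vectors by $\ell$, and it commutes with induction and with central pushforward. Both of these are injective on Newton components. So $\phi$-nilpotence can be tested one component at a time and in the cocenter of $Q_{M_v}$, where it becomes a question of finite-dimensional linear algebra. This gives Theorem~\ref{thm:A} for $\ell>0$. For $\ell=0$ the theorem amounts to Kazhdan's density theorem. That case could be quoted, but we derive it in \S\ref{s:zero} by reduction modulo large primes.

\subsection{Relation to earlier work}
The proof in \cite{He26} has three steps. It passes from $G$ to $M_v$ by results on traces from \cite[\S6]{HeII}. It passes from $M_v$ to $Q_{M_v}$ by twisting with unramified characters. Finally it shows, by the Krull intersection theorem, that traces separate linear combinations of idempotents. The last step requires the Hecke algebras to be finite over finitely generated centers. This is the theorem of Dat--Helm--Kurinczuk--Moss \cite{DHKM}, which relies on the Fargues--Scholze construction \cite{FS}.

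We use none of these steps. In place of \cite{DHKM} we need only a polynomial identity, which is inherited from the complex Hecke algebra through Bernstein's uniform admissibility theorem \cite{Be}. We do keep the Newton decomposition and the isomorphisms $\bar i_v$, in terms of which the theorem is formulated.

Several of our tools are old. The map $\phi$ is Brauer's; see \cite{Zi} for its later use by K\"ulshammer and others. Its application to infinite group algebras goes back at least to Zalesskii and Bass \cite{Ba}. Producing traces from a Capelli polynomial is a device of Razmyslov and Zubrilin \cite{Ra,Zu}. The double coset computation in Lemma~\ref{lem:induction} is standard \cite{Ca}, and powers of induced functions already occur in the proof of the adjunction formula in \cite{HeII}. Lemma~\ref{lem:fitting} replaces the splitting into kernel and idempotent classes used in \cite{He26}. We have not found Theorem~\ref{thm:B}, or its ring-theoretic form Theorem~\ref{thm:brauer}, in the literature.

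\section{Preliminaries}

\subsection{Hecke algebras}
Let $F$ be a nonarchimedean local field whose residue field has $q$ elements and characteristic $p$. Let $G$ be the group of $F$-points of a connected reductive group. Throughout, $k$ is algebraically closed of characteristic $\ell\ne p$, with a chosen square root of $q$.

Fix a maximal split torus $T$, a minimal parabolic subgroup containing it, and an Iwahori subgroup $\CI$ given by an alcove in the apartment of $T$. These choices define the standard Levi and parahoric subgroups. Let $\CI_n$, $n\ge1$, be the congruence subgroups of $\CI$ as in \cite[\S4.2]{HeI}. They are normal pro-$p$ subgroups of $\CI$ and form a neighborhood basis of $1$. For a standard Levi subgroup $M$, put $\CI_M=M\cap\CI$ and $\CI_{M,n}=M\cap\CI_n$. Haar measures $\mu$ are normalized so that pro-$p$ Iwahori subgroups have volume $1$.

For a commutative $\ZZ[1/p]$-algebra $R$, let $H_R(G)$ be the convolution algebra of locally constant, compactly supported functions $G\to R$. Write $H_R(G,K)$ for the $K$-biinvariant functions and $\bar H_R(G)$ for the cocenter. The commutator subspace is spanned by the differences between a function and its conjugates \cite[\S1]{HeI}.

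If $X$ is compact open and its volume is a power of $p$, put $e_X=\mu(X)^{-1}\mathbf 1_X$. Let $K$ be an open pro-$p$ subgroup. Since $e_{gK}e_K=e_{gK}$ and $e_Ke_{gK}=e_{KgK}$, we have $\bar e_{gK}=\bar e_{KgK}$. Comparing supports and integrals also gives
\begin{equation}\label{eq:product}
 e_{KgK}\,e_{Kg'K}=e_{Kgg'K}\qquad\text{if }KgKg'K=Kgg'K.
\end{equation}

Irreducible smooth $k$-representations $\pi$ are admissible, and every simple $H_k(G,K)$-module has the form $\pi^K$ \cite[I.6.3, II.2.8]{Vi}. For $f\in H_k(G,K)$ we have $\tr(f\mid\pi)=\tr(f\mid\pi^K)$.

The \emph{standard identity} of degree $s$ is $\sum_{\sigma\in S_s}\sgn(\sigma)x_{\sigma(1)}\cdots x_{\sigma(s)}=0$. Being alternating, it holds in every algebra of dimension less than $s$.

\begin{proposition}\label{prop:pi}
The $R$-algebra $H_R(G,\CI_n)$ is finitely generated, and it satisfies a standard identity whose degree does not depend on $R$.
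\end{proposition}

\begin{proof}
The condition in \eqref{eq:product} holds for $K=\CI_n$ when $g$ and $g'$ lie in Iwahori double cosets whose lengths add \cite[\S4]{HeI}. Hence the algebra is generated by the $e_{\CI_ng\CI_n}$, where $g$ represents an element of $\CI/\CI_n$, an affine simple reflection, or one of finitely many monoid generators of the group of length-zero elements.

By \cite{Be}, there is a $d$ with $\dim\pi^{\CI_n}\le d$ for all irreducible smooth complex representations $\pi$. A nonzero element of $H_\CC(G)$ acts nontrivially on some such $\pi$ \cite[2.20]{BZ}. So $H_\CC(G,\CI_n)$ satisfies the standard identity of degree $d^2+1$. This multilinear identity passes to the subring $H_{\ZZ[1/p]}(G,\CI_n)$, and then to its tensor product with $R$.
\end{proof}

\subsection{Newton decomposition}\label{ss:newton}
Let $V=X_*(T)\otimes\QQ$, with dominant cone $V_+$. For a standard Levi subgroup $M$, let $V_{M,c}\subseteq V$ be the subspace on which the roots of $M$ vanish. Define the homomorphism $\lambda_M:M\to V_{M,c}$ by $\langle\chi,\lambda_M(m)\rangle=\val\chi(m)$ for all $F$-rational characters $\chi$ of $M$.

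We recall the following from \cite[Theorems~3, 10 and Proposition~21]{HeI}, merging the strata that have the same Newton vector. The group $M$ is the disjoint union of open, conjugation-stable sets $M(v)$, indexed by the $M$-dominant $v\in V$. If $\bar H_k(M;v)$ denotes the image of the functions supported on $M(v)$, then
\[
 \bar H_k(M)=\bigoplus_v\bar H_k(M;v).
\]
For $v\in V_{M,c}$, the stratum $M(v)$ is the union of the conjugates of the open sets
\[
 X_\CP(v)=N_M(\CP)\cap\lambda_M^{-1}(v),
\]
where $\CP$ runs over the standard parahoric subgroups of $M$. Thus $\bar H_k(M;v)$ is spanned by the classes of functions supported on the sets $X_\CP(v)$.

For $v\in V_+$, let $P_v=M_vN_v$ be the standard parabolic subgroup whose Levi factor is the centralizer of $v$, and let $\delta_v$ be its modulus character.

\begin{theorem}[{\cite[Theorem~A]{HeII}, published version}]\label{thm:he}
Let $v\in V_+$ and $M=M_v$. There is an isomorphism $\bar i_v:\bar H_k(M;v)\to\bar H_k(G;v)$ with the following property. If $L\subseteq\CI_M$ is an open pro-$p$ subgroup of $M$ and $mL\subseteq M(v)$, then
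\[
 \bar i_v(\bar e_{mL})=\delta_v(m)^{-1/2}\,\bar e_{mLJ}
\]
for all sufficiently small compact open subgroups $J$ of $G$.
\end{theorem}

\subsection{Central quotients}
Let $M$ be a standard Levi subgroup. In the maximal split central torus of $M$, choose a free abelian complement $Z_M$ to the maximal compact subgroup. The map $\lambda_M$ is injective on $Z_M$, and each $N_M(\CP)/Z_M$ is compact. Let $q_M:M\to Q_M=M/Z_M$ be the projection. With the quotient measure on $Q_M$, summation over $Z_M$ is a surjective algebra homomorphism $q_{M,!}:H_k(M)\to H_k(Q_M)$. We write $\bar q_M$ for the induced map of cocenters.

\begin{lemma}\label{lem:central}
For $v\in V_{M,c}$, the map $\bar q_M$ is injective on $\bar H_k(M;v)$.
\end{lemma}

\begin{proof}
The set $Y=\lambda_M^{-1}(v)$ is conjugation-stable, and $q_M$ maps it homeomorphically onto an open and closed subset of $Q_M$. So
\[
 \rho(f)=\mathbf 1_Y\cdot\bigl(q_{M,!}(f)\circ q_M\bigr)
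\]
defines an endomorphism of $H_k(M)$. It commutes with conjugation, and therefore preserves the commutator subspace. It fixes the functions supported on $Y$. Suppose that $f$ is such a function and $\bar q_M(\bar f)=0$. By surjectivity, $q_{M,!}(f)=q_{M,!}(f')$ for some sum of commutators $f'$. Then $f=\rho(f)=\rho(f')$ is a sum of commutators.
\end{proof}

\section{The kernel of the trace map}

\subsection{Description of the kernel}\label{ss:description}
An element of a unital $k$-algebra $A$, or its class in $\bar A$, has \emph{trace zero} if its trace vanishes on every finite-dimensional simple module. Such classes form the subspace $\ker\Tr_A$ of $\bar A$.

For a standard parahoric subgroup $\CP$ of $M$ and $n\ge1$, consider the finite-dimensional subalgebra
\[
 B_{\CP,n}=H_k\bigl(N_M(\CP)/Z_M,\;q_M(\CI_{M,n})\bigr)
\]
of $H_k(Q_M)$. Following \cite{He26}, put
\begin{align*}
 N_k(Q_M)&=\sum_{\CP,n}\im\bigl(\ker\Tr_{B_{\CP,n}}\to\bar H_k(Q_M)\bigr),\\
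 N_k^{\rig}(M)&=\bigoplus_{v\in V_{M,c}}\{x\in\bar H_k(M;v):\bar q_M(x)\in N_k(Q_M)\}.
\end{align*}
By \S\ref{ss:newton} and Theorem~\ref{thm:he}, every $h\in\bar H_k(G)$ is uniquely a finite sum $\sum_{v\in V_+}\bar i_v(x_v)$ with $x_v\in\bar H_k(M_v;v)$. Theorem~\ref{thm:A} asserts that
\begin{equation}\label{eq:goal}
 h\in\ker\Tr_k^G\iff\bar q_{M_v}(x_v)\in N_k(Q_{M_v})\ \text{ for all }v\in V_+.
\end{equation}
For the rest of this section we assume $\ell>0$.

\subsection{Brauer's criterion for algebras with a polynomial identity}
Let $A$ be a $k$-algebra, not necessarily unital, and write $\equiv$ for congruence modulo $[A,A]$. Cyclic rotation groups the mixed words in $(a+b)^\ell$ into sets of $\ell$ congruent terms, so $(a+b)^\ell\equiv a^\ell+b^\ell$. In particular $(ab-ba)^\ell\equiv(ab)^\ell-(ba)^\ell\equiv0$. Thus $\phi$ is well defined and additive on $\bar A$. It satisfies $\phi(cx)=c^\ell\phi(x)$ for $c\in k$, and it commutes with the maps induced by algebra homomorphisms. Since $\tr(X^\ell)=(\tr X)^\ell$ for any matrix $X$, a $\phi$-nilpotent class has trace zero.

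\begin{theorem}\label{thm:brauer}
Let $A$ be a finitely generated unital $k$-algebra satisfying a standard identity. Then $\ker\Tr_A$ is the set of $\phi$-nilpotent classes.
\end{theorem}

We use the Nullstellensatz of Amitsur and Procesi (\cite{Am,AP}; see \cite[\S\S13.3, 13.10]{MR}) in the following form.
\begin{itemize}
\item[(N)] If a finitely generated algebra over an algebraically closed field satisfies the standard identity of degree $s$, then its Jacobson radical is nil and its simple modules have dimension at most $s/2$.
\end{itemize}

\begin{lemma}\label{lem:capelli}
Let $A\ne0$ be a unital $k$-algebra with zero Jacobson radical, whose simple modules have bounded finite dimension. Then $A$ has a central element $z\ne0$ such that every element of $zA$ of trace zero lies in $[A,A]$.
\end{lemma}

\begin{proof}
Write $a_S$ for the action of $a$ on a simple module $S$. The map $A\to\End(S)$ is onto by Burnside's theorem, and $a=0$ if $a_S=0$ for all $S$.

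Let $S_0$ be a simple module of maximal dimension, and list the matrix units of $\End(S_0)$ as $E_{\alpha_1\beta_1},\dots,E_{\alpha_t\beta_t}$. Choose $a_1,\dots,a_t\in A$ acting on $S_0$ by these units. Choose $b_0,\dots,b_t\in A$ with $b_i$ acting by $E_{\beta_i\alpha_{i+1}}$, where $\beta_0=\alpha_{t+1}=1$. Put
\begin{gather*}
 C(x_1,\dots,x_t)=\sum_{\sigma\in S_t}\sgn(\sigma)\,b_0x_{\sigma(1)}b_1\cdots x_{\sigma(t)}b_t,\\
 c=C(a_1,\dots,a_t),\qquad
 \theta(y)=\sum_{i=1}^tC(a_1,\dots,ya_ic,\dots,a_t)\quad(y\in A).
\end{gather*}
Only $\sigma=1$ contributes to $c_{S_0}$, so $c_{S_0}=E_{11}$.

For any simple $S$, the polynomial $C$ gives an alternating $t$-linear map on $\End(S)$, a space of dimension at most $t$. Applying a linear operator to each argument in turn and summing multiplies such a map by the trace of the operator; if the dimension is less than $t$, both sides vanish. The operator $X\mapsto y_SXc_S$ has trace $\tr(y_S)\tr(c_S)$. Therefore
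\begin{equation}\label{eq:theta}
 \theta(y)_S=\tr(y_S)\tr(c_S)\,c_S.
\end{equation}

Expand $\theta(y)=\sum_ju_jyw_j$, with $u_j,w_j\in A$ independent of $y$, and set $z=\sum_jw_ju_j$. Then $\theta(y)\equiv zy$, and \eqref{eq:theta} gives
\[
 \tr(z_Sy_S)=\tr(y_S)\tr(c_S)^2\qquad\text{for all }y\in A.
\]
So $z_S$ is the scalar $\tr(c_S)^2$. Hence $z$ is central, and it is nonzero because $z_{S_0}=1$. If $zy$ has trace zero, then $\tr(y_S)\tr(c_S)=0$ for all $S$. Now \eqref{eq:theta} gives $\theta(y)=0$, so $zy\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
Suppose that $a$ has trace zero but $\bar a$ is not $\phi$-nilpotent. By Zorn's lemma there is an ideal $I$ which is maximal among those for which $I+[A,A]$ contains no power $a^{\ell^r}$. Replace $A$ by $A/I$. The hypotheses persist, and now every nonzero ideal contains an element $b$ with $b\equiv a^{\ell^r}$ for some $r$. Such an element has trace zero, and $\bar b$ is not $\phi$-nilpotent.

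In particular $b$ is not nilpotent, so the Jacobson radical is zero by (N). Lemma~\ref{lem:capelli} then applies. Taking $b$ in the ideal $zA$ gives $\bar b=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A $\phi$-nilpotent class has trace zero on every admissible representation. Conversely, let $\bar f\in\ker\Tr_k^G$, and choose $n$ with $f\in H_k(G,\CI_n)$. Then $f$ has trace zero on all simple modules of this algebra. By Proposition~\ref{prop:pi} and Theorem~\ref{thm:brauer}, some $f^{\ell^r}$ is a sum of commutators.
\end{proof}

Theorem~\ref{thm:brauer} contains Brauer's case of finite-dimensional algebras, which has the following consequence.

\begin{lemma}\label{lem:fitting}
Let $B_1,\dots,B_t$ be finite-dimensional subalgebras of a $k$-algebra $A$, each with its own identity. A class $y\in\sum_i\im(\bar B_i\to\bar A)$ is $\phi$-nilpotent if and only if it lies in $\sum_i\im(\ker\Tr_{B_i}\to\bar A)$.
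\end{lemma}

\begin{proof}
Let $\iota:W=\bigoplus_i\bar B_i\to\bar A$ be the natural map. Fitting's lemma, which holds for semilinear maps over a perfect field, gives $W=W_0\oplus W_1$ with $\phi$ nilpotent on $W_0$ and bijective on $W_1$. By Theorem~\ref{thm:brauer}, $W_0=\bigoplus_i\ker\Tr_{B_i}$. Now $\phi$ maps the finite-dimensional space $\iota(W_1)$ onto itself, so it is injective there. Hence $\iota(w_0)+\iota(w_1)$, with $w_j\in W_j$, is $\phi$-nilpotent if and only if $\iota(w_1)=0$.
\end{proof}

\subsection{Powers and induction}
The vectors $v$ and $\ell v$ define the same parabolic subgroup. In particular $M_{\ell v}=M_v$ and $\delta_{\ell v}=\delta_v$.

\begin{lemma}\label{lem:induction}
Let $v\in V_+$ and $M=M_v$. Then $\phi$ maps $\bar H_k(M;v)$ into $\bar H_k(M;\ell v)$, and $\phi\circ\bar i_v=\bar i_{\ell v}\circ\phi$.
\end{lemma}

\begin{proof}
Fix a standard parahoric subgroup $\CP$ of $M$. In the extended apartment of $T$, choose a point $\xi$ lying over the barycenter of the facet of $\CP$ in the reduced building of $M$. Every $m\in X_\CP(v)$ fixes this barycenter, so it sends $\xi$ to $\xi-v$. It therefore conjugates the Moy--Prasad subgroup $G_{\xi,s}$ to $G_{\xi-v,s}$.

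For $r>0$, put $L=M\cap G_{\xi,r}$. These subgroups lie in $\CI_M$ and form a neighborhood basis of $1$ in $M$. By \S\ref{ss:newton} and semilinearity, it suffices to treat the classes $\bar e_{mL}$ with $m\in X_\CP(v)$. The roots of $M$ vanish on $v$, so $m$ normalizes $L$. Hence
\[
 \phi(\bar e_{mL})=\bar e_{m^\ell L},\qquad m^\ell L\subseteq X_\CP(\ell v),
\]
which proves the first assertion.

For $s\ge r$, consider the pro-$p$ group $K=LG_{\xi,s}$. The Iwahori factorization of $G_{\xi,s}$ \cite{MP} gives $K=ULU^-$, where $U$ and $U^-$ are the intersections of $G_{\xi,s}$ with $N_v$ and with its opposite. The roots in $N_v$ are positive on $v$, so $mUm^{-1}\subseteq U$ and $m^{-1}U^-m\subseteq U^-$. Thus, for $i\ge1$,
\[
 mKm^i=(mUm^{-1})\,L\,m^{i+1}\,(m^{-i}U^-m^i)\subseteq Km^{i+1}K.
\]
By \eqref{eq:product}, $(e_{KmK})^\ell=e_{Km^\ell K}$, and so $\phi(\bar e_{mK})=\bar e_{m^\ell K}$. Take $s$ so large that Theorem~\ref{thm:he} applies with $J=G_{\xi,s}$ to both $mL$ and $m^\ell L$. Then
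\[
 \phi\bigl(\bar i_v(\bar e_{mL})\bigr)
 =\delta_v(m)^{-\ell/2}\,\bar e_{m^\ell K}
 =\bar i_{\ell v}(\bar e_{m^\ell L}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} for $\ell>0$}
Let $h=\sum_v\bar i_v(x_v)$ as in \S\ref{ss:description}. Lemma~\ref{lem:induction} gives
\[
 \phi^r(h)=\sum_v\bar i_{\ell^rv}(\phi^rx_v).
\]
The terms lie in distinct Newton components, and each $\bar i_{\ell^rv}$ is injective. So, by Theorem~\ref{thm:B}, $h\in\ker\Tr_k^G$ if and only if every $x_v$ is $\phi$-nilpotent.

Fix $v$ and put $M=M_v$. The map $\bar q_M$ commutes with $\phi$, and it is injective on each $\bar H_k(M;\ell^rv)$ by Lemma~\ref{lem:central}. Hence $x_v$ is $\phi$-nilpotent if and only if $\bar q_M(x_v)$ is. By \S\ref{ss:newton}, $\bar q_M(x_v)$ lies in the sum of the images of finitely many $\bar B_{\CP,n}$. By Lemma~\ref{lem:fitting}, it is $\phi$-nilpotent if and only if it belongs to $N_k(Q_M)$. This proves \eqref{eq:goal}.\qed

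\begin{remark}
Lemma~\ref{lem:fitting} applies to any part of a cocenter that is spanned by finite-dimensional subalgebras. Together with Theorem~\ref{thm:B}, it gives the formula of \cite[Corollary~2.8]{He26} for the kernel on the compact cocenter of $G$ when $\ell>0$. An affine Hecke algebra is finite over a finitely generated center, so Theorem~\ref{thm:brauer} applies to it. In the same way one obtains the naive-kernel formula of \cite[Theorem~3.2]{He26} in positive characteristic.
\end{remark}

\section{Characteristic zero}\label{s:zero}

Let $\Delta$ be the product of $p$ and the finitely many indices $[N_M(\CP)/Z_M:q_M(\CI_{M,1})]$, with $M$ and $\CP$ standard. If $\Delta\in k^\times$, each $B_{\CP,n}$ is a corner of a semisimple finite group algebra, so $N_k(Q_M)=0$. By Lemma~\ref{lem:central}, the direct sum in Theorem~\ref{thm:A} is then zero. The case already proved thus shows that
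\begin{equation}\label{eq:large}
 \Tr_k^G\text{ is injective if }\ell>0\text{ and }\ell\nmid\Delta.
\end{equation}
It remains to prove injectivity for $\ell=0$. This is Kazhdan's theorem, and we deduce it from \eqref{eq:large}. We do not offer this as an independent proof of that theorem, which is used in at least the preprint version of \cite{HeII}.

Put $\Lambda=\ZZ[1/p]$ and $H=H_\Lambda(G)$, and let $\bar H_n$ be the image of $H_\Lambda(G,\CI_n)$ in $\bar H$. We need two known facts, in this section only.
\begin{itemize}
\item[(a)] $\bar H_n$ is a direct sum of finitely generated $\Lambda$-modules, namely its Newton components \cite[Corollary~9 and Theorem~11]{HeI}.
\item[(b)] The category of smooth $\Lambda G$-modules is the product of its subcategories of fixed depth, each of which has a finitely generated projective generator \cite[Appendix]{Dat}.
\end{itemize}

Let $\ell=0$, and let $f\in H_k(G,\CI_n)$ have trace zero. By (b), projection onto finitely many depths is a bimodule endomorphism $\epsilon$ of $H$ with $\epsilon(e_{\CI_n})=e_{\CI_n}$ and $\epsilon(H)\subseteq He_{\CI_{n'}}H$ for some $n'$. It induces a map $\bar H\to\bar H_{n'}$, and $\bar f$ is the image of $\epsilon(\bar f)\in\bar H_{n'}\otimes k$. By (a), the $\Lambda$-linear forms on $\bar H_{n'}$ separate the elements of $\bar H_{n'}\otimes k$. So it suffices to show that $D(f)=0$ for every $\Lambda$-linear form $D:\bar H\to\Lambda$, extended linearly to $k$.

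Choose a finitely generated subring $R\subseteq k$ containing $1/\Delta$ and the values of $f$. By Proposition~\ref{prop:pi} and (N), a single integer $d$ bounds the dimensions of the simple $H_{k'}(G,\CI_n)$-modules over all algebraically closed fields $k'$ of characteristic different from $p$. The matrix representations of $H_R(G,\CI_n)$ of dimension at most $d$ form an affine $R$-scheme of finite type. The regular function $\tr f$ vanishes at all its $k$-points, so it is nilpotent on the generic fiber. After inverting one nonzero element of $R$, we may assume that it is nilpotent.

Let $\mathfrak m$ be a maximal ideal of $R$, and let $k'$ be an algebraic closure of the finite field $R/\mathfrak m$. The image of $f$ in $H_{k'}(G)$ has trace zero, so it is a sum of commutators by \eqref{eq:large}. Hence $D(f)\in\mathfrak m$. The maximal ideals of the finitely generated domain $R$ have zero intersection, so $D(f)=0$. This completes the proof of Theorem~\ref{thm:A}.\qed

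\end{document}
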